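\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\he}{\widehat{e}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\emptyword}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}

\title[The quartic inequality for $\SL(n,\Z)$]{An elementary proof of the quartic isoperimetric inequality for $\SL(n,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Young's theorem that the Dehn function of
  $\SL(n,\Z)$ is $O(\ell^4)$ for $n\ge 5$.  Minkowski's theorem on
  successive minima cuts a loop into quadratically many block
  triangular pieces.  To fill the pieces, we write large elementary
  matrices as strings of digits and observe that conjugating such a
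  string by a suitable generator produces only bounded carries.  No
  symmetric spaces or solvable Lie groups are needed.
\end{abstract}
\maketitle

\section{Introduction}

The Dehn function of a finitely presented group counts the relators
needed to contract a loop of a given length.  A cocompact lattice in a
semisimple Lie group inherits a quadratic upper bound from the
nonpositive curvature of its symmetric space.  For a non-cocompact
lattice this reasoning breaks down, since a disc in the symmetric space
can travel far from an orbit of the lattice.

For $\SL(n,\Z)$, the answer depends on $n$.  The Dehn function is linear
for $n=2$, and Epstein and Thurston showed that it is exponential for
$n=3$ \cite[Ch.~10]{ECHLPT}.  Thurston conjectured that it is quadratic
for all larger $n$.  The first polynomial bound was the following theorem
of Young \cite{YoungQuart}, of which we give a new proof.

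\begin{thm}\label{thm:main}
  For each $n\ge 5$ there is a constant $C$ such that
  $$\delta_{\SL(n,\Z)}(\ell)\le C\ell^4\qquad\text{for all }\ell\ge 1.$$
\end{thm}

Young's proof has a geometric half and a combinatorial half.  The first
uses Siegel sets and the solution of Siegel's conjecture on distances in
the locally symmetric space.  The second uses the thick part of the
symmetric space, the comparison of riemannian and combinatorial fillings,
and a theorem of Cornulier and Tessera \cite{CT} that certain solvable
Lie groups have quadratic Dehn function.  Young later obtained the sharp
quadratic bound for $n\ge5$ by adding adaptive triangulations and an
induction over subgroups \cite{YoungQuad}.  Leuzinger and Young
\cite{LY} then proved it for all irreducible nonuniform lattices of real
rank at least $3$, including $\SL(4,\Z)$, using random flats and
equidistribution results of Kleinbock and Margulis.

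We do not recover these sharper results.  Our aim is to prove
Theorem~\ref{thm:main} with as little machinery as possible.  We quote
only two results, both classical: the finite presentability of
$\SL(n,\Z)$ and Minkowski's second theorem.

The plan of the proof is that of \cite{YoungQuart}: cut a disc into
pieces governed by parabolic subgroups, label the edges by ``shortcuts''
for elementary matrices, and show that shortcuts obey the Steinberg
relations at quadratic cost.  In particular, our
Lemmas~\ref{lem:blocks}, \ref{lem:conj}, \ref{lem:helper},
\ref{lem:steinberg} and~\ref{lem:fill} correspond to Lemmas 6, 10, 11, 12
and 13--14 there.  What changes is how the two halves are proved.  The
geometric half becomes an application of Cramer's rule, and the solvable
groups are replaced by one computation with carries.

Several other ideas are borrowed.  Shortcuts are due to Lubotzky, Mozes
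and Raghunathan \cite{LMR}, and Riley \cite{Riley} built explicit ones
from Fibonacci expansions.  Bounded carries are a familiar feature of
numeration in Pisot bases \cite{Frougny}.  The space of all norms appears
as a substitute for the symmetric space in work of Haettel
\cite{Haettel}.  Our use of spare indices to derive relations is modeled
on arguments about central extensions of Steinberg groups; see
\cite[\S5]{Milnor} and \cite{vdK}.

Section~\ref{sec:prelims} fixes notation and Section~\ref{sec:overview}
outlines the argument.  The proof occupies
Sections~\ref{sec:grid}--\ref{sec:filling}.

\section{Preliminaries}\label{sec:prelims}

Fix $n\ge5$ and put $\Gamma=\SL(n,\Z)$.  For a vector or a matrix,
$\|\cdot\|$ denotes the largest absolute value of an entry.  Let $E_{ij}$
be the matrix units, and for $i\ne j$ put $e_{ij}(a)=I+aE_{ij}$ and
$e_{ij}=e_{ij}(1)$.  The group $\Gamma$ has a finite presentation on the
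generators $e_{ij}$ \cite[\S10]{Milnor}.  We fix one; the truth of
Theorem~\ref{thm:main} does not depend on the choice.

A \emph{word} is an element of the free group on these generators, a
\emph{letter} is a word $e_{ij}^{\pm1}$, and $\emptyword$ is the empty
word.  The \emph{indices} of a word are the subscripts of its letters,
and the word \emph{avoids} all other elements of $\{1,\dots,n\}$.  We
write $v^w=w^{-1}vw$ and $[v,w]=v^{-1}v^w$.

If $w$ represents $I$, its area $\delta(w)$ is the least number of
conjugates of relators and their inverses whose product is $w$.  The Dehn
function $\delta_\Gamma(\ell)$ is the largest area of such a word of
length at most $\ell$.  If $v=w$ in $\Gamma$, the \emph{cost} of changing
$v$ to $w$ is $\delta(v,w)=\delta(vw^{-1})$.  Cost satisfies the triangle
inequality.  It is unchanged if both words are inverted, or multiplied on
either side by the same word.

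Throughout, $\ell\ge1$ is the length of the loop to be filled.  Implied
constants depend only on $n$ and on the implied constants in the
hypotheses of the statement at hand.  We use the following terms.
\begin{itemize}
\item A word is \emph{bounded} if its length is $O(1)$, and \emph{short}
  if its length is $O(\ell)$.
\item An integer or integer matrix is \emph{bounded} if its norm is
  $O(1)$, and \emph{moderate} if its norm is at most $2^{O(\ell)}$.
\item We write $v\approx w$ if $v=w$ in $\Gamma$ and
  $\delta(v,w)=O(\ell^2)$.  Words $v$ and $w$ \emph{commute cheaply} if
  $vw\approx wv$.
\end{itemize}
One can calculate with $\approx$ as with equality in a group, provided
that the number of steps is bounded.  All our uses of $\approx$ are of
this kind.  For longer calculations we count costs explicitly, using the
following observation.

\begin{lemma}\label{lem:ladder}
  Let $v_1,\dots,v_L$, $w_1,\dots,w_L$ and $r_0,\dots,r_L$ be uniformly
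  bounded words such that $v_tr_t=r_{t-1}w_t$ in $\Gamma$ for all $t$.
  Then
  $$\delta(v_1\cdots v_L\,r_L,\;r_0\,w_1\cdots w_L)=O(L).$$
\end{lemma}
\begin{proof}
  Replace $v_tr_t$ by $r_{t-1}w_t$ for $t=L,\dots,1$.  There are only
  finitely many words of bounded length, so each step has bounded cost.
\end{proof}

Finally, let $N$ be a norm on $\R^n$.  Its $j$th \emph{successive
minimum} $\lambda_j(N)$ is the least $r$ such that $\Z^n$ contains $j$
linearly independent vectors of norm at most $r$.

\begin{thm}[Minkowski; see {\cite[Ch.~VIII]{Cassels}}]\label{thm:mink}
  For every norm $N$ on $\R^n$,
  $$\lambda_1(N)\cdots\lambda_n(N)\cdot\vol\{z\mid N(z)\le1\}\le 2^n.$$
\end{thm}

If $z_1,\dots,z_n$ are nonzero vectors, the unit ball of $N$ contains the
convex hull of the points $\pm z_j/N(z_j)$.  This hull has volume
$\frac{2^n}{n!}|\det(z_1,\dots,z_n)|/\prod_j N(z_j)$, so
Theorem~\ref{thm:mink} gives
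\begin{equation}\label{eq:det}
  |\det(z_1,\dots,z_n)|\le n!\prod_{j=1}^n\frac{N(z_j)}{\lambda_j(N)}.
\end{equation}

\section{Overview of proof}\label{sec:overview}

Let $w=s_1\cdots s_\ell$ be a product of $\ell$ letters that represents
$I$.  We fill it using a rectangular grid $\tau$ with $2\ell^2$ squares.
In Section~\ref{sec:grid}, we assign to each vertex of $\tau$ a norm on
$\R^n$ and a basis of $\Z^n$ that is nearly as short as possible in that
norm.  Each edge then carries a change-of-basis matrix.  Neighboring
norms differ by a factor of at most $2$.  In Section~\ref{sec:bounds}, we
deduce that the four matrices around a square are block upper triangular,
with bounded diagonal blocks and moderate entries elsewhere.

In Section~\ref{sec:words}, we represent these matrices by short words.
To represent $e_{ij}(a)$, we borrow a third index $k$ and expand the
vector $(a,0)$ in powers of a hyperbolic matrix acting on the coordinates
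$i$ and $k$.

In Section~\ref{sec:filling}, we fill each square at cost $O(\ell^2)$.  A
letter that avoids $i$ and $k$ commutes with the hyperbolic matrix, so it
passes through an expansion one digit at a time, at linear cost.  A short
word that avoids $i$ and $k$ therefore passes through at quadratic cost.
Since $n\ge 2+3$, this word may itself be a shortcut, and the Steinberg
relations for shortcuts follow by algebra.

\section{Constructing a grid of bases}\label{sec:grid}

Choose an orientation for each rational subspace of $\R^n$, using the
standard one for the coordinate subspaces.  Call a basis $b_1,\dots,b_n$
of $\Z^n$ \emph{positive} if each initial segment $b_1,\dots,b_j$ is
positively oriented in its span.  Any basis can be made positive by
changing signs.  We identify a basis with the matrix whose columns are
the $b_j$, so positive bases are elements of $\Gamma$.  A basis is
\emph{reduced} for a norm $N$ if it is positive and
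$N(b_j)\le n\lambda_j(N)$ for all $j$.  The next lemma is classical
(compare \cite[Ch.~V]{Cassels}).

\begin{lemma}\label{lem:reduced}
  Every norm has a reduced basis.
\end{lemma}
\begin{proof}
  Choose independent $z_1,\dots,z_n\in\Z^n$ with $N(z_j)=\lambda_j(N)$,
  and let $\Lambda_j$ be the lattice of integer points in the real span
  of $z_1,\dots,z_j$.  Choose $b_j=t_1z_1+\dots+t_jz_j\in\Lambda_j$ with
  $t_j$ positive and as small as possible.  Then
  $\Lambda_j=\Lambda_{j-1}+\Z b_j$, so the $b_j$ form a basis of $\Z^n$.
  We have $t_j\le1$, and by subtracting integer multiples of
  $z_1,\dots,z_{j-1}$ we may put the other $t_i$ in $[0,1]$ as well.
  Thus $N(b_j)\le j\lambda_j(N)$.  Now adjust the signs.
\end{proof}

Let $\tau$ be the rectangle $[0,\ell]\times[-\ell,\ell]$, divided into
unit squares.  Put $g_x=s_1\cdots s_x\in\Gamma$, so that $g_0=g_\ell=I$,
and assign to the vertex $(x,y)$ the norm
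$$N_{x,y}(z)=\max\bigl\{\|g_x^{-1}z\|,\;2^y\|z\|\bigr\}.$$
Applying a letter changes $\|z\|$ by a factor of at most $2$.  Hence the
norms at any two corners of a square differ by a factor of at most $2$.
For the same reason, $\|g_x^{-1}z\|$ lies between $2^{-\ell}\|z\|$ and
$2^\ell\|z\|$.  So does $N_{x,y}(z)$, and therefore
\begin{equation}\label{eq:minima}
  2^{-\ell}\le\lambda_j(N_{x,y})\le 2^\ell.
\end{equation}

Choose a reduced basis $B_{x,y}$ for each $N_{x,y}$, making the following
choices on the boundary.  On the top and the two vertical sides of
$\tau$, the norm is a multiple of $\|\cdot\|$, and we take $B_{x,y}=I$.
On the bottom, $N_{x,-\ell}(z)=\|g_x^{-1}z\|$.  All its minima equal $1$
and the columns of $g_x$ have norm $1$, so we take $B_{x,-\ell}=g_xd_x$,
where $d_x\in\Gamma$ is the diagonal matrix of signs that makes this
basis positive.  Note that $d_0=d_\ell=I$.

\section{Bounding the changes of basis}\label{sec:bounds}

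Given a partition of $\{1,\dots,n\}$ into intervals, called
\emph{blocks}, write $i\prec j$ if the block of $i$ strictly precedes the
block of $j$.  The associated \emph{block group} $P\subset\Gamma$
consists of the block upper triangular integer matrices whose diagonal
blocks have determinant $1$.  It contains all upper unitriangular integer
matrices.  By Euclid's algorithm, it is generated by the $e_{ij}$ that it
contains.

\begin{lemma}\label{lem:blocks}
  Each square $Q$ of $\tau$ has a block group $P_Q$ with the following
  property.  If $B$ and $B'$ are the bases at two corners of $Q$, then
  $g=B^{-1}B'$ lies in $P_Q$, is moderate, and has bounded diagonal
  blocks.
\end{lemma}
\begin{proof}
  Let $N$ be the norm at one fixed corner of $Q$, and let
  $\lambda_j=\lambda_j(N)$.  If $N'$ is the norm at any corner and $b_j$
  is the $j$th basis vector there, then
  $$N(b_j)\le 2N'(b_j)\le 2n\lambda_j(N')\le 4n\lambda_j.$$
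  By Cramer's rule, $g_{ij}$ is the determinant of $B$ with its $i$th
  column replaced by the $j$th column of $B'$.  So \eqref{eq:det} gives
  \begin{equation}\label{eq:entries}
    |g_{ij}|\le K\lambda_j/\lambda_i,\qquad\text{where }K=n!\,(4n)^n.
  \end{equation}
  By \eqref{eq:minima}, $\|g\|\le K4^\ell$.

  Define the blocks by cutting between $j$ and $j+1$ whenever
  $\lambda_{j+1}>K\lambda_j$.  If $j\prec i$, then \eqref{eq:entries}
  gives $|g_{ij}|<1$, so $g_{ij}=0$.  If $i$ and $j$ share a block, it
  gives $|g_{ij}|\le K^n$.  Finally, if $j$ ends a block, then the first
  $j$ columns of $B$ and of $B'$ are positively oriented bases of the
  same lattice.  The leading $j\times j$ minor of $g$ is therefore $1$,
  and so each diagonal block has determinant $1$.
\end{proof}

\section{Constructing words from digit expansions}\label{sec:words}

Fix two distinct indices $i$ and $k$.  Let $M$ be the additive group of
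$2\times(n-2)$ integer matrices, with rows labeled $i,k$ in that order
and columns labeled by the remaining indices.  For $V\in M$, define words
$$\alpha=e_{ik}e_{ki},\qquad u(V)=\prod_{j\ne i,k}e_{ij}^{V_{ij}}e_{kj}^{V_{kj}},$$
with the product taken in increasing order of $j$.  If the coordinates
$i,k$ are listed first, these words represent
$$\begin{pmatrix}A&0\\0&I\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}I&V\\0&I\end{pmatrix},\qquad\text{where }
A=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
A word $v$ that avoids $i$ and $k$ represents a matrix
$\left(\begin{smallmatrix}I&0\\0&g\end{smallmatrix}\right)$, and we write
$Vv$ for $Vg$.  In $\Gamma$ we have $u(V)u(V')=u(V+V')$ and
\begin{equation}\label{eq:action}
  \alpha u(V)\alpha^{-1}=u(AV),\qquad u(V)^v=u(Vv),\qquad \alpha^v=\alpha.
\end{equation}

We now expand $V$ in base $A$.  The eigenvalues of $A$ are $\mu^{\pm1}$,
where $\mu=(3+\sqrt5)/2$.  Write $V=V^++V^-$ with
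$AV^\pm=\mu^{\pm1}V^\pm$.  The maps $V\mapsto V^\pm$ are left
multiplication by fixed real $2\times2$ matrices.  For $t\in\Z$, let
$R_t(V)\in M$ be the result of rounding each entry of $\mu^{-t}V^+$ to
the nearest integer (upward in case of a tie).  The \emph{digits} of $V$
are
$$D_t(V)=R_t(V)-AR_{t+1}(V).$$
This difference would vanish without the rounding, so $\|D_t(V)\|\le2$.
Moreover, since $A^{-t}V=\mu^{-t}V^++\mu^tV^-$ has integer entries,
\begin{equation}\label{eq:ends}
  R_t(V)=\begin{cases}
    0&\text{if }\mu^{-t}\|V^+\|<1/2,\\
    A^{-t}V&\text{if }\mu^{t}\|V^-\|<1/2.
  \end{cases}
\end{equation}
There is an integer $T=O(\log(2+\|V\|))$ such that the first case holds
for all $t\ge T$ and the second for all $t\le-T$.  For any $T$ with this
property, $D_t(V)=0$ unless $-T\le t<T$, and
$$\sum_t A^tD_t(V)=A^{-T}R_{-T}(V)-A^TR_T(V)=V.$$
Define
\begin{equation}\label{eq:uhat}
  \hu(V)=\prod_t\alpha^tu(D_t(V))\alpha^{-t}
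  =\alpha^T\Biggl(\,\prod_{t=T-1}^{-T}\alpha^{-1}u(D_t(V))\Biggr)\alpha^T,
\end{equation}
where both products are in decreasing order of $t$.  The first expression
shows that $\hu(V)$ is independent of $T$ and equals $u(V)$ in $\Gamma$.
The second shows that it is short if $V$ is moderate.

For $j\ne i,k$, the \emph{shortcut} for $e_{ij}(a)$ with \emph{helper}
$k$ is
$$\he_{ij;k}(a)=\hu(aE_{ij}).$$
Digits are computed column by column, and a zero column has zero digits.
So the indices of this word lie in $\{i,j,k\}$, and changing the helper
merely renames $k$.  We also have
\begin{equation}\label{eq:one}
  \he_{ij;k}(0)=\emptyword,\qquad \he_{ij;k}(1)=e_{ij}.
\end{equation}
Indeed, for $V=E_{ij}$ we have $\|V^+\|=(5+\sqrt5)/10<\mu/2$ and
$\|V^-\|=1/\sqrt5<1/2$.  The first case of \eqref{eq:ends} then holds for
$t\ge1$ and the second for $t\le0$, so the only nonzero digit is
$D_0(V)=V$.  We write $\he_{ij}(a)$ for the shortcut with the smallest
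available helper.

If $P$ is a block group, a \emph{$P$-word} is a product of boundedly many
factors, each of which is either a bounded word representing an element
of $P$, or a word $\he_{ij}(a)^{\pm1}$ with $i\prec j$ and $a$ moderate.

\begin{lemma}\label{lem:edges}
  The oriented edges of $\tau$ can be labeled by words, with inverse
  words on opposite orientations, so that:
  \begin{enumerate}
  \item the word around each square $Q$ is a $P_Q$-word representing $I$;
  \item the word $w_\tau$ read counterclockwise around $\partial\tau$
    from $(0,-\ell)$ satisfies $\delta(w,w_\tau)=O(\ell)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Orient each edge rightward or upward.  We label an edge from a basis
  $B$ to a basis $B'$ by a word representing $g=B^{-1}B'$, so the word
  around each square represents $I$.

  On boundary edges we use shortest words.  These are empty except on the
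  bottom, where they are bounded and represent $d_{x-1}^{-1}s_xd_x$.
  Lemma~\ref{lem:ladder} gives (2).

  For an interior edge, pick one of the two adjacent squares, and let $f$
  be the block diagonal part of $g$ with respect to that square.  By
  Lemma~\ref{lem:blocks}, $f$ is a bounded element of $\Gamma$, and
  $\nu=gf^{-1}$ is moderate and upper unitriangular.  The word
  \begin{equation}\label{eq:label}
    \prod_{i=n-1}^{1}\ \prod_{j>i}\he_{ij}(\nu_{ij}),
  \end{equation}
  with the rows in decreasing order, represents $\nu$.  Label the edge by
  this word followed by a shortest word for $f$.

  Now let $Q$ be either adjacent square, and use the blocks of $P_Q$.
  Since $g$ and $\nu$ lie in $P_Q$, so does $f$.  The diagonal blocks of
  $g$ and $f^{-1}$ are bounded, hence so are those of $\nu$.  Thus any
  factor of \eqref{eq:label} for which $i\prec j$ fails is a bounded word
  representing an element of $P_Q$.  This proves (1).
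\end{proof}

\section{Filling the squares}\label{sec:filling}

It remains to show that a $P$-word representing $I$ has area $O(\ell^2)$.
In this section, $a$ and $b$ denote moderate integers.  The main estimate
is the following, in which $i$, $k$, $M$ and $\hu$ are as in
Section~\ref{sec:words}.

\begin{lemma}\label{lem:conj}
  If $V\in M$ is moderate and $v$ is a short word that avoids $i$ and
  $k$, then $\hu(V)^v\approx\hu(Vv)$.
\end{lemma}
\begin{proof}
  First consider a single letter $s$ that avoids $i$ and $k$.  Choose one
  $T=O(\ell)$ that serves for both $V$ and $Vs$, and define the
  \emph{carries}
  $$C_t=R_t(Vs)-R_t(V)s.$$
  Both terms are within distance $1$ of $\mu^{-t}(Vs)^+=\mu^{-t}V^+s$, so
  $\|C_t\|\le2$.  By \eqref{eq:ends}, $C_T=C_{-T}=0$.  By the definition
  of the digits,
  $$D_t(V)s+C_t=AC_{t+1}+D_t(Vs).$$
  Put $r_t=s\,u(C_t)$.  By \eqref{eq:action}, the last equation says that
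  $$\alpha^{-1}u(D_t(V))\cdot r_t=r_{t+1}\cdot\alpha^{-1}u(D_t(Vs))
  \qquad\text{in }\Gamma.$$
  All the words in this relation are bounded.  Also, $r_T=r_{-T}=s$, and
  $\alpha s=s\alpha$ in $\Gamma$.  We may therefore apply
  Lemma~\ref{lem:ladder} to the second expression in \eqref{eq:uhat},
  which gives
  $$\delta\bigl(\hu(V)^s,\hu(Vs)\bigr)=O(T)=O(\ell).$$

  Now conjugate by the letters of $v$ one at a time.  If $v'$ is a prefix
  of $v$ of length $L$, then $\|Vv'\|\le2^L\|V\|$, so the matrices that
  arise are uniformly moderate.  There are $O(\ell)$ steps, each of cost
  $O(\ell)$.
\end{proof}

\begin{cor}\label{cor:commute}
  Let $v$ be a short word that commutes with $e_{ij}$ in $\Gamma$.
  \begin{enumerate}
  \item If $v$ avoids $i$ and $k$, where $k\ne i,j$, then $v$ commutes
    cheaply with $\he_{ij;k}(a)$.
  \item If the indices of $v$ lie in a three-element set $J$ and
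    $\{i,j\}\not\subset J$, then $v$ commutes cheaply with $e_{ij}$.
  \end{enumerate}
\end{cor}
\begin{proof}
  In (1), we have $E_{ij}v=E_{ij}$ by \eqref{eq:action}, so we apply
  Lemma~\ref{lem:conj} to $V=aE_{ij}$.

  In (2), if neither $i$ nor $j$ is in $J$, then $e_{ij}$ commutes with
  each letter of $v$, and the cost is $O(\ell)$.  If $j\in J$ and
  $i\notin J$, then since $n\ge5$ there is a $k\notin J\cup\{i\}$, and we
  use (1) with $a=1$.  The case $i\in J$, $j\notin J$ follows by applying
  the involution $e_{pq}\mapsto e_{qp}^{-1}$ of the free group.  This
  involution induces the inverse transpose on $\Gamma$.  It thus sends
  relators to words representing $I$, and multiplies areas by at most a
  constant.
\end{proof}

Our first application is that the helper does not matter.

\begin{lemma}\label{lem:helper}
  If $i,j,k,m$ are distinct, then $\he_{ij;k}(a)\approx\he_{ij;m}(a)$.
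\end{lemma}
\begin{proof}
  By Corollary~\ref{cor:commute}(2) with $J=\{i,j,k\}$, the word
  $\he_{ij;k}(a)$ commutes cheaply with $e_{km}$ and $e_{mk}$, and hence
  with $\sigma=e_{km}e_{mk}^{-1}e_{km}$.  The matrix $\sigma^{-1}$ is
  orthogonal, fixes the $i$th and $j$th standard basis vectors, and sends
  the $k$th to the $m$th.  So in $\Gamma$, conjugating a letter with
  indices in $J$ by $\sigma$ renames $k$ as $m$.  By
  Lemma~\ref{lem:ladder},
  $\he_{ij;k}(a)\approx\he_{ij;k}(a)^\sigma\approx\he_{ij;m}(a)$.
\end{proof}

From now on, we change helpers whenever it is convenient.  Next, we
express a shortcut as a commutator.

\begin{lemma}\label{lem:commutator}
  Let $i,j,k,m$ be distinct, and let $v$ be any short word that avoids
  $i$ and $k$ and represents $e_{mj}(a)$.  Then
  $(e_{im})^v\approx e_{im}\he_{ij}(a)$.  In particular,
  \begin{equation}\label{eq:commutator}
    (e_{im})^{\he_{mj}(a)}\approx e_{im}\,\he_{ij}(a).
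  \end{equation}
\end{lemma}
\begin{proof}
  By \eqref{eq:one} and Lemma~\ref{lem:conj},
  $(e_{im})^v\approx\hu(E_{im}+aE_{ij})$.  The digits of $E_{im}+aE_{ij}$
  are those of $aE_{ij}$, except that $E_{im}$ is added at $t=0$.  This
  inserts a single letter into \eqref{eq:uhat}:
  $$\hu(E_{im}+aE_{ij})=v_1e_{im}v_2,\qquad\text{where }v_1v_2=\he_{ij;k}(a).$$
  Here $v_1$ is the product of the factors
  $\alpha^tu(D_t(aE_{ij}))\alpha^{-t}$ with $t>0$ if $m<j$, or with
  $t\ge0$ if $m>j$.  It is short, and its indices lie in $\{i,j,k\}$.  It
  represents an element of the abelian group $u(M)\subset\Gamma$, which
  contains $e_{im}$.  So Corollary~\ref{cor:commute}(2) gives
  $v_1e_{im}v_2\approx e_{im}v_1v_2$, as required.

  For \eqref{eq:commutator}, take $v=\he_{mj;h}(a)$ with
  $h\notin\{i,j,k,m\}$.
\end{proof}

These lemmas give the Steinberg relations for shortcuts.

\begin{lemma}\label{lem:steinberg}
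  For moderate integers $a$ and $b$:
  \begin{enumerate}
  \item $\he_{ij}(a)$ and $\he_{pq}(b)$ commute cheaply if $j\ne p$ and
    $i\ne q$;
  \item $\he_{ij}(a)\he_{ij}(b)\approx\he_{ij}(a+b)$;
  \item $[\he_{ij}(a),\he_{jq}(b)]\approx\he_{iq}(ab)$ if $i,j,q$ are
    distinct.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Suppose first that $i\ne p$.  Choose $k\notin\{i,j,p,q\}$ and then
  $h\notin\{i,k,p,q\}$.  The word $\he_{pq;h}(b)$ avoids $i$ and $k$, so
  it commutes cheaply with $\he_{ij;k}(a)$ by
  Corollary~\ref{cor:commute}(1).

  If $i=p$, choose $m\notin\{i,j,q\}$.  The word $\he_{iq}(b)$ commutes
  cheaply with $\he_{mj}(a)$ by the previous case.  It commutes cheaply
  with $e_{im}$ by Corollary~\ref{cor:commute}(2), once we give it a
  helper other than $m$.  By \eqref{eq:commutator},
  $\he_{ij}(a)\approx[e_{im},\he_{mj}(a)]$, and the claim follows.

  (2) Choose $m,h,k$ so that $i,j,m,h,k$ are distinct, and let
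  $v=\he_{mj;h}(b)\he_{mj;h}(a)$.  Apply Lemma~\ref{lem:commutator} first
  to $v$ as a whole and then to its two factors in turn.  Using (1) in
  the last step, we get
  $$e_{im}\,\he_{ij}(a+b)\approx(e_{im})^v
  \approx\bigl(e_{im}\,\he_{ij}(b)\bigr)^{\he_{mj}(a)}
  \approx e_{im}\,\he_{ij}(a)\,\he_{ij}(b).$$

  (3) Choose $m,k$ so that $i,j,q,m,k$ are distinct, and let
  $$v=\he_{mj;q}(a)\,\he_{jq;m}(b),\qquad v'=\he_{mq;j}(ab)\,\he_{mj;q}(a).$$
  Both words avoid $i$ and $k$, and
  $E_{im}v=E_{im}+aE_{ij}+abE_{iq}=E_{im}v'$.  So
  $(e_{im})^v\approx(e_{im})^{v'}$ by Lemma~\ref{lem:conj}.  On the other
  hand, \eqref{eq:commutator} and (1) give
  \begin{align*}
    (e_{im})^{v}&\approx\bigl(e_{im}\,\he_{ij}(a)\bigr)^{\he_{jq}(b)}
      \approx e_{im}\,\he_{ij}(a)^{\he_{jq}(b)},\\
    (e_{im})^{v'}&\approx\bigl(e_{im}\,\he_{iq}(ab)\bigr)^{\he_{mj}(a)}
      \approx e_{im}\,\he_{ij}(a)\,\he_{iq}(ab).
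  \end{align*}
  Comparing the right-hand sides proves (3).
\end{proof}

We can now fill the word around a square by collecting terms.

\begin{lemma}\label{lem:fill}
  If $P$ is a block group and $v$ is a $P$-word representing $I$, then
  $v\approx\emptyword$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:steinberg}, $\he_{ij}(a)^{-1}\approx\he_{ij}(-a)$,
  and for $(p,q)\ne(j,i)$,
  \begin{equation}\label{eq:swap}
    \he_{ij}(a)\,\he_{pq}(b)\approx\he_{pq}(b)\,\he_{ij}(a)\cdot
    \begin{cases}
      \he_{iq}(ab)&\text{if }p=j,\\
      \he_{pj}(-ab)&\text{if }q=i,\\
      \emptyword&\text{otherwise.}
    \end{cases}
  \end{equation}
  Moving one factor to the left across several others by this rule at
  most doubles their number.  We will make boundedly many such moves, so
  the number of factors stays bounded and the coefficients stay moderate.

  At bounded cost, rewrite each bounded factor of $v$ in the letters that
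  lie in $P$.  By \eqref{eq:one}, we may then assume that each factor is
  either a letter $e_{pq}^{\pm1}\approx\he_{pq}(\pm1)$ with $p,q$ in the
  same block, or a shortcut $\he_{ij}(a)$ with $i\prec j$.  Move the
  factors of the first kind to the left, keeping their order.  By
  \eqref{eq:swap}, this creates only factors of the second kind.  So
  $v\approx v_0v_1$, where $v_0$ is a bounded word representing a block
  diagonal matrix and $v_1$ is a product of factors of the second kind.
  The diagonal blocks of $v_1$ are trivial, so both words represent $I$.
  In particular, $v_0\approx\emptyword$.

  We clear $v_1$ one row at a time.  Suppose that $v_i$ represents $I$
  and is a product of boundedly many shortcuts $\he_{pq}(b)$ with
  $i\le p<q$.  Move the factors with $p>i$ to the left, keeping their
  order, and call their product $v_{i+1}$.  By \eqref{eq:swap}, every new
  factor has the form $\he_{iq}(c)$ with $q>i$.  After sorting and
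  merging by Lemma~\ref{lem:steinberg}(1) and (2), we get
  $$v_i\approx v_{i+1}\prod_{j>i}\he_{ij}(c_j).$$
  The $i$th row of the matrix represented by $v_{i+1}$ is that of $I$, so
  the $(i,j)$ entry of the right-hand side is $c_j$.  Hence every $c_j$
  is $0$, and $v_i\approx v_{i+1}$.  Since $v_n$ is empty, the lemma
  follows.
\end{proof}

Label $\tau$ as in Lemma~\ref{lem:edges}.  In the free group, $w_\tau$ is
a product of conjugates of the words around the $2\ell^2$ squares, one
for each square.  Each of these has area $O(\ell^2)$ by
Lemma~\ref{lem:fill}.  Therefore
$$\delta(w)\le\delta(w,w_\tau)+\delta(w_\tau)=O(\ell)+2\ell^2\cdot O(\ell^2)=O(\ell^4),$$
with constants depending only on $n$, and Theorem~\ref{thm:main} is
established. \qed

\end{document}
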